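# Exact Limits and Nonlinear Quantum Closures for Neutrino Moment Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moment methods for neutrino flavor transport need a closure, and a closure is physical only if the moments it returns belong to a positive-semidefinite density matrix. The limits derived so far relate the pressure to the energy density and do not guarantee this. We give necessary and sufficient limits in axial symmetry for any number of flavors, and for the three-dimensional flux with up to three flavors. For the full pressure tensor with two or more flavors, we prove that no finite set of linear matrix inequalities is exact, even with auxiliary variables. We then construct closures that are physical at arbitrary flavor coherence. In axial symmetry, every causal classical closure has exactly one covariant quantum extension. It is explicit, hyperbolic and causal, and a conservation law keeps its homogeneous solutions physical for all time. In three dimensions, we prove that the maximum entropy closure exists on the whole interior of the physical domain and is symmetric hyperbolic and causal.

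## I. INTRODUCTION

Neutrinos change flavor deep inside core-collapse supernovae and neutron star mergers, where they also regulate the heating and composition of the matter [1, 2]. Resolving the angular dependence of their density matrix in a global simulation is very expensive. One alternative is to evolve only its first two angular moments, the energy density $E$ and the flux $\vec F$, which are matrices in flavor space [3]. The pressure $P$ must then be supplied by a closure.

In classical transport it is known exactly which moments come from a nonnegative distribution [4, 5]. Such moments are called *realizable*. Standard closures [4–7] are built to return realizable moments and to propagate signals no faster than light.

Much less is known in the quantum case. Dynamical calculations have used scalar or semi-classical prescriptions [8, 9]. Froustey, Kneller and McLaughlin [10] derived a maximum entropy closure for axial symmetry and small flavor coherence, and checked its hyperbolicity and causality numerically. Kneller *et al.* [11] parameterized the general relation between $E$ and the radial pressure. They also derived limits on the parameters, which amount to $0\le P_{rr}\le E$ and do not involve the flux. Recent stability studies either use a mode for which the off-diagonal closure drops out [12] or apply classical realizability to flavor-diagonal backgrounds [13]. We know of no quantum closure in this literature that has been shown to be realizable and hyperbolic at large coherence.

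The purpose of this paper is to find the exact limits on a quantum closure and to construct closures that obey them. Section II defines the moments. In Secs. III A and III B we obtain exact limits by adapting results from the matrix moment problem and from entanglement theory. In Sec. III C we prove that limits of this kind cannot be completed for the three-dimensional pressure tensor. Section IV A gives an explicit closure in axial symmetry, and Sec. IV B removes both restrictions of Ref. [10]. We conclude in Sec. V. All results are analytic.

We set $\hbar=c=1$, and $A\le B$ means that $B-A$ is positive semidefinite.

## II. QUANTUM MOMENTS AND THEIR EVOLUTION

Fix a neutrino energy, and let $\varrho(\vec n)$ be the $N_f\times N_f$ density matrix for direction $\vec n$. Writing $\langle\cdot\rangle=\int d\Omega/4\pi$ and dropping an energy-dependent prefactor, the moments are

$$E=\langle\varrho\rangle,\qquad F_i=\langle n_i\varrho\rangle,\qquad P_{ij}=\langle n_in_j\varrho\rangle .\tag{1}$$

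The mean-field Hamiltonian has the form $H(\vec n)=H_0-n_iH_i$, with Hermitian $H_0$ and $H_i$ that are affine functions of the moments. In Cartesian coordinates, the kinetic equation $\partial_t\varrho+n_i\partial_i\varrho=-i[H,\varrho]+C$ gives

$$\begin{aligned}\partial_tE+\partial_iF_i&=-i[H_0,E]+i[H_i,F_i]+\langle C\rangle,\\ \partial_tF_j+\partial_iP_{ij}&=-i[H_0,F_j]+i[H_i,P_{ij}]+\langle n_jC\rangle,\end{aligned}\tag{2}$$

where $C$ is the collision term. The antineutrino equations have the same form, so everything below applies to each species and energy bin separately.

We call moments realizable if they come from a positive-semidefinite matrix-valued measure on the sphere. By Carathéodory's theorem, this means that there are finitely many beams, with directions $\vec n^{(k)}$ and flavor vectors $u_k\in\mathbb C^{N_f}$, such that

$$(E,F_i,P_{ij})=\sum_k\big(1,\;n^{(k)}_i,\;n^{(k)}_in^{(k)}_j\big)\,u_ku_k^\dagger .\tag{3}$$

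The realizable moments form a closed convex cone, because the beams with $|u|=1$ form a compact set on which $\mathrm{Tr}\,E=1$. As in Ref. [11], we ignore the Pauli bound $\varrho\le1$, restoring it in Sec. IV B. We take $E>0$ when its inverse is needed. This loses nothing, since all realizable moments vanish on the kernel of $E$.

## III. LIMITS ON QUANTUM CLOSURES

### A. Axial Symmetry

Let $\mu=n_3$, $F=F_3$ and $P=P_{33}$. In spherical symmetry these are the radial components. With $X=E^{-1}F$ we have

$$E-P=\langle(1-\mu^2)\varrho\rangle,\qquad P-FE^{-1}F=\langle(\mu-X^\dagger)\,\varrho\,(\mu-X)\rangle .$$

Both right-hand sides are positive semidefinite, so

$$FE^{-1}F\le P\le E .\tag{4}$$

To see that nothing more is needed, define the *matrix flux factor* $f=E^{-1/2}FE^{-1/2}$. Equation (4) implies $f^2\le1$, so we may set $D=(1-f^2)^{1/2}$. It then reads $0\le E^{-1/2}PE^{-1/2}-f^2\le D^2$, which is equivalent to

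$$P=E^{1/2}\left(f^2+DKD\right)E^{1/2},\qquad 0\le K\le1 .\tag{5}$$

If $D$ is singular, $K$ is obtained with its pseudoinverse. Now consider

$$J=\begin{pmatrix}1&0\\0&K^{1/2}\end{pmatrix}\begin{pmatrix}f&D\\D&-f\end{pmatrix}\begin{pmatrix}1&0\\0&K^{1/2}\end{pmatrix}.$$

The middle factor is Hermitian and squares to the identity, so the eigenvalues $\mu_k$ of $J$ lie in $[-1,1]$. The upper left blocks of $J$ and $J^2$ are $f$ and $f^2+DKD$. Let $u_k$ be $E^{1/2}$ times the upper half of the $k$th orthonormal eigenvector of $J$. Then $\sum_k(1,\mu_k,\mu_k^2)\,u_ku_k^\dagger=(E,F,P)$, and spreading each beam uniformly in azimuth gives an axisymmetric distribution.

Thus **Eq. (4) is necessary and sufficient for any $N_f$**, and Eq. (5) parameterizes exactly the physical closures. In mathematics this is the second-order matrix Hausdorff moment problem, and $K$ is a canonical moment in the sense of Dette and Studden [14]. The limits of Ref. [11] are the case $F=0$.

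*Two flavors.* Write a positive matrix as $M=\tfrac12\chi_M(\mathrm{Tr}\,E)(1+v_M\,\hat b_M\cdot\vec\sigma)$, with $\hat b_M$ a unit vector, and let $Q=FE^{-1}F$. Equation (4) becomes $\chi_Q\le\chi_P\le1$ together with

$$\begin{aligned}2\chi_Pv_Pv_E\;\hat b_P\cdot\hat b_E&\ge v_E^2+\chi_P^2v_P^2-(1-\chi_P)^2,\\ 2\chi_P\chi_Qv_Pv_Q\;\hat b_P\cdot\hat b_Q&\ge\chi_Q^2v_Q^2+\chi_P^2v_P^2-(\chi_P-\chi_Q)^2 .\end{aligned}\tag{6}$$

The first line is the alignment limit of Ref. [11]. The second is the missing one.

*Consequence for existing closures.* Take $E=1$ and $F=s\sigma_1$ with $|s|\le1$. The flavor-diagonal fluxes vanish. Any closure that evaluates a classical Eddington factor on the diagonal or flavor-traced fluxes therefore returns $P^{(aa)}=1/3$. Equation (4) requires $P^{(aa)}\ge s^2$, so every such closure is unphysical for $s^2>1/3$. This includes the closures of Ref. [9], and that of Ref. [10] if it is used outside its intended regime.

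### B. The Flux in Three Dimensions

Without axial symmetry, even the allowed values of $E$ and $\vec F$ are not obvious. Introduce an auxiliary two-level system with Pauli matrices $\tau_i$, and define

$$W_\pm=E\otimes1\pm F_i\otimes\tau_i .$$

A beam contributes $uu^\dagger\otimes(1+\vec n\cdot\vec\tau)$ to $W_+$. As $\vec n$ covers the sphere, $(1+\vec n\cdot\vec\tau)/2$ covers all pure states of the auxiliary system. Also, $W_+$ determines $E$ and $\vec F$. Hence $(E,\vec F)$ is realizable exactly when $W_+$ is a sum of positive product matrices, that is, a separable state.

On $\mathbb C^{N_f}\otimes\mathbb C^2$ with $N_f\le3$, a positive-semidefinite matrix is separable if and only if its partial transpose is positive semidefinite [15]. Transposing the second factor reverses $\tau_2$, and conjugating with $\tau_2$ reverses $\tau_1$ and $\tau_3$. The partial transpose of $W_+$ is therefore unitarily equivalent to $W_-$. We conclude that **for $N_f\le3$, $(E,\vec F)$ is realizable if and only if**

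$$\begin{pmatrix}E\pm F_3&\pm(F_1-iF_2)\\ \pm(F_1+iF_2)&E\mp F_3\end{pmatrix}\ge0\quad\text{for both signs}.\tag{7}$$

For $N_f\ge4$ the condition is necessary but not sufficient [16]. The link between separability and moment problems on spheres has been used before in quantum information [17].

Equation (7) is much stronger than the classical limit. For two flavors with $E=1$ and $F_i=s_i\sigma_i$ (no sum), the eigenvalues of $W_\pm$ are the eight numbers $1\pm s_1\pm s_2\pm s_3$. The exact limit is the octahedron

$$|s_1|+|s_2|+|s_3|\le1 .\tag{8}$$

Imposing the classical condition $|u^\dagger\vec Fu|\le u^\dagger Eu$ on *every* flavor superposition $u$ gives only the cube $|s_i|\le1$.

### C. The Pressure Tensor in Three Dimensions

For one flavor, the exact conditions are $P_{ii}=E$ and

$$\begin{pmatrix}E&F_j\\F_i&P_{ij}\end{pmatrix}\ge0\tag{9}$$

[4]. Read as a block matrix, Eq. (9) remains necessary for any $N_f$. It is no longer sufficient, as shown by

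$$E=1,\qquad \vec F=\Big(0,0,\frac{\sigma_3}{\sqrt3}\Big),\qquad (P_{ij})=\mathrm{diag}\Big(\tfrac13+b\sigma_1,\ \tfrac13-b\sigma_1,\ \tfrac13\Big),\tag{10}$$

with $0<b\le1/3$. These moments satisfy Eqs. (7) and (9), and they satisfy Eq. (4) along every axis. However, they give

$$\langle(n_3-1/\sqrt3)^2\varrho^{(ee)}\rangle=\langle(n_3+1/\sqrt3)^2\varrho^{(xx)}\rangle=0 .$$

The two flavors must then travel on disjoint cones. No beam contains both, so every off-diagonal moment must vanish, which contradicts $b>0$.

One might hope to repair this with further positivity conditions. A set has a *semidefinite representation* if it is a linear image of a set defined by finitely many linear matrix inequalities. This allows any finite number of auxiliary variables, such as higher moments. Equations (4), (7) and (9) are all of this type, the first by a Schur complement. We now show that the realizable cone is not.

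We use a criterion of Fawzi (Theorem 2 of Ref. [18]), which builds on work of Scheiderer [19]:

> Let $A$ be a finite set of monomials in complex variables and their conjugates that contains all divisors of its members. Suppose that some real-valued linear combination of these monomials is nonnegative but is not a sum of squares of real-valued polynomials. Then the closed convex hull $\mathcal C_A$ of the values of the vector of monomials has no semidefinite representation.

It suffices to treat $N_f=2$, since taking upper left $2\times2$ blocks maps the cone for more flavors linearly onto the two-flavor cone. Introduce a stereographic coordinate $z$ through

$$n_1+in_2=\frac{2z}{1+|z|^2},\qquad n_3=\frac{1-|z|^2}{1+|z|^2}.$$

The nine functions $z^j\bar z^k/(1+|z|^2)^2$ with $0\le j,k\le2$ form a basis for the polynomials of degree at most two on the sphere. The moments of $\varrho$ against these functions are therefore linearly equivalent to $(E,\vec F,P)$. For a beam with direction $z$ and flavor vector $u=(1+|z|^2)(1,w)$, they are the monomials

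$$A=\{z^j\bar z^kw^a\bar w^b:\ 0\le j,k\le2,\ \ 0\le a,b\le1\}.\tag{11}$$

Multiples of these beams are dense among all beams, so they generate the realizable cone as a closed convex cone. Setting the moment of the constant monomial to one gives exactly $\mathcal C_A$. A semidefinite representation of the cone would thus give one of $\mathcal C_A$.

The set $A$ contains all divisors of its members. It remains to find the polynomial, and the disjoint cones of Eq. (10) suggest how. Take two disjoint circles $I_\pm=0$, where $I_\pm=|z|^2\pm2(z+\bar z)+1$, and define

$$p=I_+^2+\epsilon^2+(I_-^2+\epsilon^2)|w|^2-\epsilon(w+\bar w),\qquad\epsilon=\tfrac1{20}.\tag{12}$$

All its monomials lie in $A$. Appendix A 1 proves that $p$ is nonnegative and is not a sum of squares. Therefore, **for every $N_f\ge2$, the cone of realizable $(E,\vec F,P_{ij})$ has no semidefinite representation.**

Related statements are known for separable states in dimension $4\times2$ and above [18] and for moment cones on tori [20]. The cone considered here is neither of these. It consists of separable states of a particular symmetric form in dimension $3\times2$, where unrestricted separability does have a semidefinite representation.

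*Polynomial closures.* Simple algebraic closures also fail in three dimensions. Consider a point on the surface of the octahedron (8), and choose signs $\varepsilon_i$ with $\varepsilon_is_i=|s_i|$. Then $\sum_i\varepsilon_i\mathrm{Tr}(\sigma_iF_i)=\mathrm{Tr}\,E$. By the Cauchy–Schwarz inequality, every beam must have the unit Bloch vector $(\varepsilon_1n_1,\varepsilon_2n_2,\varepsilon_3n_3)$. It follows that

$$\mathrm{Tr}\,P_{11}=\varepsilon_1\mathrm{Tr}(\sigma_1F_1)=2|s_1| .$$

Suppose $\mathrm{Tr}\,P_{11}$ were differentiable in $\vec s$ at $(0,0,1)$. The edges $(t,0,1-|t|)$ would force its $s_3$ derivative to be $-2$, while the edges $(0,t,1-|t|)$ would force it to be $0$. Hence no closure that is polynomial in the $F_i$ at fixed $E$ is physical on the whole domain.

## IV. CLOSURES FOR ARBITRARY FLAVOR COHERENCE

### A. An Explicit Closure in Axial Symmetry

Let $\chi(x)$ be a classical Eddington factor, continuous on $[-1,1]$ and smooth in the interior, with

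$$x^2<\chi(x)\le1,\qquad \chi(x)+\chi'(x)(\pm1-x)\le1\qquad(|x|<1).\tag{13}$$

The classical characteristic speeds solve $\lambda^2=\chi+\chi'(\lambda-x)$, and the second condition says that they lie in $[-1,1]$. It holds whenever $\chi$ is convex with $\chi(\pm1)=1$, as for the Kershaw and Levermore closures [4, 5]. For the Minerbo closure [6] it follows from the one-flavor case of Sec. IV B.

We ask two things of a quantum extension of $\chi$:

1. For flavor-diagonal $E$ and $F$, it reduces to the classical closure for each flavor.
2. It is *covariant*: $P(GEG^\dagger,GFG^\dagger)=G\,P(E,F)\,G^\dagger$ for every invertible $G$.

The second requirement has a physical origin. Direction-independent oscillations and absorption act on the density matrix as $\varrho\to G\varrho G^\dagger$, and the closure should commute with them.

Given $E$ and $F$, choose a unitary $V$ that diagonalizes $f$ and put $G=E^{1/2}V$. Then $E=GG^\dagger$ and $F=G\,\mathrm{diag}(f_a)\,G^\dagger$, where the $f_a$ are the eigenvalues of $f$. The two requirements force $P=G\,\mathrm{diag}(\chi(f_a))\,G^\dagger$, that is,

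$$\boxed{P=E^{1/2}\,\chi(f)\,E^{1/2}=E\,\chi(E^{-1}F).}\tag{14}$$

The last form satisfies both requirements, so **Eq. (14) is the unique covariant extension**. In matrix analysis this expression is known as a noncommutative perspective [21]. Because $f^2\le\chi(f)\le1$, it obeys Eq. (4) and is **realizable at any coherence**.

For two flavors no matrix function is needed. If $f_1$ and $f_2$ are the roots of $\det(F-xE)=0$, then

$$P=\kappa_{12}E+\eta_{12}F,\qquad \eta_{ab}=\frac{\chi(f_a)-\chi(f_b)}{f_a-f_b},\qquad\kappa_{ab}=\chi(f_a)-\eta_{ab}f_a,\tag{15}$$

with $\eta_{ab}=\chi'(f_a)$ when $f_a=f_b$. The line $\ell_{ab}(\lambda)=\kappa_{ab}+\eta_{ab}\lambda$ is the secant of $\chi$ through $f_a$ and $f_b$.

*Hyperbolicity and causality.* We work in the interior of the domain, where $E\pm F>0$, and allow any $N_f$. At a given state, write $\hat X=G^{-1}X(G^\dagger)^{-1}$ with $G$ as above. By covariance, we may differentiate Eq. (14) at $E=1$ and diagonal $F$. There,

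$$\delta f=\delta\hat F-\tfrac12\{\delta\hat E,f\},\qquad\delta\hat P=\tfrac12\{\delta\hat E,\chi(f)\}+\delta[\chi(f)].$$

The derivative of a matrix function is $\delta[\chi(f)]_{ab}=\eta_{ab}\,\delta f_{ab}$ [22]. Combining these gives

$$\delta\hat P_{ab}=\kappa_{ab}\,\delta\hat E_{ab}+\eta_{ab}\,\delta\hat F_{ab}.\tag{16}$$

The flux Jacobian therefore splits into $2\times2$ blocks, whose eigenvalues are the roots of $\lambda^2-\ell_{ab}(\lambda)$. At $\lambda=f_a$ this quadratic equals $f_a^2-\chi(f_a)<0$. Its roots are thus real and distinct, so $\eta_{ab}^2+4\kappa_{ab}>0$.

Next fix $\lambda=\pm1$ and let $r(x)=[1-\chi(x)]/(\lambda-x)$. Direct calculation gives

$$1-\ell_{ab}(\lambda)=(\lambda-f_a)(\lambda-f_b)\,\frac{r(f_b)-r(f_a)}{f_b-f_a},\qquad r'(x)=\frac{1-\chi-\chi'(\lambda-x)}{(\lambda-x)^2}.\tag{17}$$

Equation (13) gives $r'\ge0$, so the quadratic is nonnegative at $\lambda=\pm1$. Hence **all characteristic speeds are real and lie in $[-1,1]$.**

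Crossings of the $f_a$ cause no difficulty. The linear maps $\mathcal K=\partial P/\partial E$ and $\mathcal N=\partial P/\partial F$ depend smoothly on the state. By Eq. (16), they commute and are self-adjoint for the inner product $\mathrm{Tr}(E^{-1}XE^{-1}Y)$. In the identity

$$\begin{pmatrix}2\mathcal K+\mathcal N^2&-\mathcal N\\-\mathcal N&2\end{pmatrix}\begin{pmatrix}0&1\\\mathcal K&\mathcal N\end{pmatrix}=\begin{pmatrix}-\mathcal N\mathcal K&2\mathcal K\\2\mathcal K&\mathcal N\end{pmatrix},\tag{18}$$

the second factor is the Jacobian and the product is self-adjoint. The first factor is positive definite, since its blocks have lower right entry $2$ and determinant $\eta_{ab}^2+4\kappa_{ab}$. The system is thus smoothly symmetrizable, and the standard local existence theory for smooth solutions applies [23].

*A conservation law.* Define

$$S=\ln\det E+\mathrm{Tr}\,g(f),\qquad g(x)=-\int_0^x\frac{y\,dy}{\chi(y)-y^2},\tag{19}$$

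and let $k(x)$ satisfy $k'=1+g'(\chi'-x)$. Appendix A 2 shows that smooth collisionless solutions in planar geometry obey

$$\partial_tS+\partial_3\,\mathrm{Tr}\,k(f)=0\tag{20}$$

for any Hermitian $H_0$ and $H_3$.

In a homogeneous gas, both $S$ and $\mathrm{Tr}\,E$ are then constant. Since $\chi\le1$, we have $g(x)\le\frac12\ln(1-x^2)$, and so

$$\det(E+F)\det(E-F)=(\det E)^2\prod_a(1-f_a^2)\ge e^{2S}.\tag{21}$$

Each eigenvalue of $E\pm F$ is at most $2\,\mathrm{Tr}\,E$. Each is therefore at least $e^{2S}/(2\,\mathrm{Tr}\,E)^{2N_f-1}$, and the state remains in a compact subset of the interior.

With finitely many energy bins, **homogeneous collisionless solutions that start in the interior exist and stay realizable for all time.** This covers the homogeneous fast flavor instability studied in Ref. [11], through saturation and beyond.

*Limiting regimes.* For $F=0$ and $\chi(0)=1/3$, Eq. (14) gives $P=E/3$. If every $|f_a|=1$, it gives the exact result $P=E$, including for counterpropagating beams in nonorthogonal flavor states. At small coherence, Eq. (16) gives $P^{(ex)}=\kappa_{ex}E^{(ex)}+\eta_{ex}F^{(ex)}$. This has the form found in Ref. [10], with the secant coefficients in place of angular integrals.

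### B. Maximum Entropy Closure in Three Dimensions

Section III C shows that a three-dimensional closure cannot be certified by a finite, exact positivity test. We therefore obtain the pressure from a distribution. The method is Levermore's [24], whose quantum use goes back to Degond and Ringhofer [25]. We apply it to the entropy functional of Ref. [10] without expanding in the coherence.

Let $\psi(x)=e^x$ for Maxwell–Boltzmann statistics and $\psi(x)=\ln(1+e^x)$ for Fermi–Dirac statistics. Their Legendre transforms are $s(r)=r\ln r-r$ and $s(r)=r\ln r+(1-r)\ln(1-r)$. Let $\mathcal D$ be the convex set of realizable $U=(E,\vec F)$, with the additional requirement $\varrho\le1$ in the Fermi–Dirac case.

For four Hermitian matrices $\alpha_\nu$, and with $n_0=1$, define

$$M=\alpha_0+n_i\alpha_i,\qquad\varrho_\alpha=\psi'(M),\qquad\Phi_\nu(\alpha)=\langle n_\nu\,\mathrm{Tr}\,\psi(M)\rangle .\tag{22}$$

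With respect to the trace inner product, $\partial\Phi_\nu/\partial\alpha_\lambda=\langle n_\nu n_\lambda\varrho_\alpha\rangle$. Thus $\nabla\Phi_0$ gives the evolved moments of $\varrho_\alpha$, and $\nabla\Phi_i$ gives their fluxes. In the eigenbasis of $M(\vec n)$, with eigenvalues $m_a$, the second variation is

$$\delta^2\Phi_\nu=\Big\langle n_\nu\sum_{a,b}w_{ab}\,|\delta M_{ab}|^2\Big\rangle,\qquad w_{ab}=\frac{\psi'(m_a)-\psi'(m_b)}{m_a-m_b}>0,\tag{23}$$

where $w_{ab}=\psi''(m_a)$ for equal eigenvalues. In particular, the Hessian of $\Phi_0$ is positive definite.

*Existence.* Let $U$ be an interior point of $\mathcal D$. Choose finitely many interior points $U_k$ whose convex hull contains a ball of radius $d>0$ about $U$. The moments of bounded allowed distributions form a dense convex subset of $\mathcal D$, which therefore contains its interior. So each $U_k$ comes from a bounded $\varrho_k$.

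Apply $mr\le\psi(m)+s(r)$ to the diagonal elements of $\varrho_k$ in the eigenbasis of $M$. This gives $\mathrm{Tr}(M\varrho_k)\le\mathrm{Tr}\,\psi(M)+c$, with $c$ independent of $\alpha$, $\vec n$ and $k$. Averaging over directions,

$$\Phi_0(\alpha)-\alpha\cdot U\ \ge\ \max_k\,\alpha\cdot(U_k-U)-c\ \ge\ d\,|\alpha|-c .\tag{24}$$

The left-hand side is strictly convex and grows at infinity. It therefore has a unique minimizer $\alpha(U)$, at which $\nabla\Phi_0=U$. Conversely, the image of $\nabla\Phi_0$ lies in $\mathcal D$ and is open by the inverse function theorem. Hence $\nabla\Phi_0$ is a smooth bijection onto the interior of $\mathcal D$, with a smooth inverse. The closure

$$\boxed{P_{ij}=\big\langle n_in_j\,\psi'\big(\alpha_0(U)+n_l\,\alpha_l(U)\big)\big\rangle}\tag{25}$$

is thus **defined, smooth and realizable on the whole interior of $\mathcal D$**, for any $N_f$. For Maxwell–Boltzmann statistics and $N_f\le3$, this domain is given explicitly by Eq. (7) with strict inequalities.

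*Hyperbolicity and causality.* In the variables $\alpha$, the left-hand side of Eq. (2) is

$$(\nabla^2\Phi_0)\,\partial_t\alpha+(\nabla^2\Phi_i)\,\partial_i\alpha .\tag{26}$$

All four Hessians are symmetric and the first is positive definite. For a unit vector $\vec e$ we have $|\vec e\cdot\vec n|<1$ almost everywhere, so Eq. (23) gives $|e_i\,\delta^2\Phi_i|<\delta^2\Phi_0$ for every $\delta\alpha\ne0$. Therefore **the system is symmetric hyperbolic, with all speeds strictly below that of light.**

*Entropy.* Contract Eq. (2) with $\alpha$, evaluating $C$ on $\varrho_\alpha$. Since $s'(\varrho_\alpha)=M$, the left-hand side is a divergence. The oscillation terms give $-i\langle\mathrm{Tr}(M[H,\varrho_\alpha])\rangle$, which vanishes because $M$ commutes with $\varrho_\alpha$. We obtain

$$\partial_t\langle\mathrm{Tr}\,s(\varrho_\alpha)\rangle+\partial_i\langle n_i\mathrm{Tr}\,s(\varrho_\alpha)\rangle=\langle\mathrm{Tr}(MC)\rangle .\tag{27}$$

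As in the kinetic equation, oscillations produce no entropy in smooth solutions.

*Time stepping.* The classical argument for realizability-preserving schemes [26] carries over. On a cubic grid with $\zeta=\Delta t/\Delta x\le1/3$, the Lax–Friedrichs update of cell $c$ equals the moments of

$$\frac16\sum_{i=1}^3\sum_\pm(1\mp3\zeta n_i)\,\varrho_\alpha^{(c\pm e_i)} .$$

The weights are nonnegative and sum to one. Oscillations can then be included by conjugating this distribution with $e^{-iH(\vec n)\Delta t}$. The result is continuous in $\vec n$, with eigenvalues strictly inside the allowed range. It stays allowed under any small addition $\beta_0+n_i\beta_i$, so its moments are interior to $\mathcal D$. The closure can therefore be evaluated at every step.

*Limiting regimes.* For flavor-diagonal moments, uniqueness makes $\alpha$ diagonal, and Eq. (25) reduces to the classical maximum entropy closures [6, 7]. To first order in the coherence, $\varrho^{(ex)}=w_{ex}M^{(ex)}$. For $\psi=e^x$,

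$$w_{ex}=\frac{\varrho^{(ee)}-\varrho^{(xx)}}{\ln\varrho^{(ee)}-\ln\varrho^{(xx)}},$$

which in axial symmetry is the result of Ref. [10]. The reality and causality of the speeds checked numerically there now follow from Eq. (26).

## V. SUMMARY AND CONCLUSIONS

We have determined when a quantum closure is physical. In axial symmetry the exact limit is Eq. (4), which adds a flux-dependent lower bound to the limits of Ref. [11]. In three dimensions the exact limit on the flux is Eq. (7) for up to three flavors. For the full pressure tensor, no finite semidefinite description exists once there are two flavors.

We have also given two closures that are realizable, hyperbolic and causal at arbitrary coherence. Equation (14) extends any classical closure satisfying Eq. (13), and for two flavors it requires only the solution of a quadratic equation. Equation (25) holds in three dimensions and can include Pauli blocking, at the cost of a convex minimization in $4N_f^2$ variables.

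These results concern consistency, and we have not tested the accuracy of either closure against multi-angle calculations. We also have no closed form for the Fermi–Dirac domain, and existence for inhomogeneous solutions is established only locally in time. Comparing the two closures on the test problems of Ref. [11] is a natural next step.

## APPENDIX A: ADDITIONAL MATHEMATICAL DERIVATIONS

### 1. A Nonnegative Polynomial That Is Not a Sum of Squares

Write $z=x+iy$, so that $I_\pm=(x\pm2)^2+y^2-3$. Then $I_+^2+I_-^2=2(1+|z|^2)^2+32x^2\ge2$, and

$$(I_+^2+\epsilon^2)(I_-^2+\epsilon^2)\ge\epsilon^2(I_+^2+I_-^2)\ge\epsilon^2 .$$

The discriminant of Eq. (12) as a quadratic in $w$ then shows that $p\ge0$.

Suppose that $p=\sum_kq_k^2$ with real-valued polynomials $q_k$. Leading terms of real squares cannot cancel. Each $q_k$ therefore has degree at most one in $(w,\bar w)$ and at most two in $(x,y)$:

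$$q_k=r_k+s_kw+\bar s_k\bar w .$$

Here $r_k$ is a real polynomial and $s_k$ a complex polynomial in $(x,y)$, each of degree at most two. Comparing the coefficients of $1$, $|w|^2$ and $w$ gives

$$\sum_kr_k^2=I_+^2+\epsilon^2,\qquad2\sum_k|s_k|^2=I_-^2+\epsilon^2,\qquad2\sum_kr_ks_k=-\epsilon .\tag{A1}$$

The circles $I_\pm=0$ share no real point, but their complexifications meet at $(x,y)=(0,i)$. Parameterize them by

$$x=\mp2+\frac{\sqrt3}2\left(t+t^{-1}\right),\qquad y=\frac{\sqrt3}{2i}\left(t-t^{-1}\right).$$

The real circles are $|t|=1$. The point $(0,i)$ is $t=1/\sqrt3$ on the first curve and $t=-\sqrt3$ on the second.

On either curve, a polynomial $h$ of degree at most two becomes $\sum_{m=-2}^2c_mt^m$. The mean of $|h|^2$ over the real circle is $\sum_m|c_m|^2$. By the Cauchy–Schwarz inequality,

$$|h(0,i)|^2\le\sum_{m=-2}^23^m\sum_{m=-2}^2|c_m|^2=\frac{121}9\sum_m|c_m|^2 .\tag{A2}$$

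Apply this to the $r_k$ on $I_+=0$ and to the $s_k$ on $I_-=0$. The first two identities in Eq. (A1) give

$$\sum_k|r_k(0,i)|^2\le\frac{121}9\,\epsilon^2,\qquad\sum_k|s_k(0,i)|^2\le\frac{121}{18}\,\epsilon^2 .$$

The third is an identity between polynomials, so it also holds at $(0,i)$. Hence

$$\epsilon=2\Big|\sum_kr_k(0,i)\,s_k(0,i)\Big|\le\frac{121\sqrt2}9\,\epsilon^2<20\,\epsilon^2 .$$

This is false for $\epsilon=1/20$, so $p$ is not a sum of squares.

### 2. The Conservation Law

Fix a point in space and time, and hold $G$ at its value there. A congruence by a fixed matrix shifts $\ln\det E$ by a constant and leaves the $f_a$ unchanged. The first variation of Eq. (19) is therefore

$$\delta S=\sum_a\left[\delta\hat E_{aa}+g'(f_a)\big(\delta\hat F_{aa}-f_a\,\delta\hat E_{aa}\big)\right].\tag{A3}$$

Below, $\chi$, $g$ and their derivatives are evaluated at $f_a$, and we use $f_a+g'(\chi-f_a^2)=0$.

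*Advection.* Here the rates of change are $\delta E=-\partial_3F$ and $\delta F=-\partial_3P$. Put $e_a=\partial_3\hat E_{aa}$ and $\varphi_a=\partial_3\hat F_{aa}-f_ae_a$. Equation (16) gives $\partial_3\hat P_{aa}=\chi e_a+\chi'\varphi_a$. Then

$$\delta S=-\sum_a\Big\{\big[f_a+g'(\chi-f_a^2)\big]e_a+\big[1+g'(\chi'-f_a)\big]\varphi_a\Big\}=-\sum_ak'(f_a)\,\varphi_a .$$

The last expression equals $-\partial_3\mathrm{Tr}\,k(f)$.

*Oscillations.* Let $h_\nu=G^{-1}H_\nu G$ for $\nu=0,3$. These matrices need not be Hermitian, but their traces are real. A commutator $[H_\nu,X]$ transforms into $h_\nu\hat X-\hat Xh_\nu^\dagger$, and $\hat E$, $\hat F$ and $\hat P$ are all diagonal. With $\gamma_{\nu a}=2\,\mathrm{Im}(h_\nu)_{aa}$, Eq. (2) gives

$$\delta\hat E_{aa}=\gamma_{0a}-f_a\gamma_{3a},\qquad\delta\hat F_{aa}=f_a\gamma_{0a}-\chi\,\gamma_{3a}.$$

Inserting these into Eq. (A3),

$$\delta S=\sum_a\Big\{\gamma_{0a}-\big[f_a+g'(\chi-f_a^2)\big]\gamma_{3a}\Big\}=2\,\mathrm{Im}\,\mathrm{Tr}\,H_0=0 .$$

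Adding the two contributions proves Eq. (20).
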